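\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{qu}[lem]{Question}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\GG}{\mathbb G}
\newcommand{\cD}{\mathcal D}
\newcommand{\sA}{\mathsf A}\newcommand{\sD}{\mathsf D}\newcommand{\sE}{\mathsf E}
\newcommand{\Ga}{\Gamma}\newcommand{\Om}{\Omega}\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ep}{\epsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Gal}{Gal}
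\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Root systems and the arithmeticity of $\Z^n\rtimes\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide whether $\Z^n\rtimes_A\Z$ is arithmetic for every $A\in\GL_n(\Z)$. Outside the virtually nilpotent case, it is arithmetic exactly when $A$ is semisimple and the absolute values of its eigenvalues generate a cyclic group. We classify these matrices by means of root systems of type ADE. We then turn to a question of Tshishiku and show that fully irreducible arithmetic examples exist exactly when $n$ is even or $n=3$. We also characterize the dimensions that carry hyperbolic such examples. There are only $\exp\big((\log x)^{1/2+o(1)}\big)$ of these up to $x$.
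\end{abstract}

\section{Introduction}

For $A\in\GL_n(\Z)$, let $\Ga_A=\Z^n\rtimes_A\Z$. We take up two questions of Tshishiku \cite{T}. Here is the first.

\begin{qu}\label{q:arith}
Which matrices $A$ give an arithmetic group $\Ga_A$?
\end{qu}

By an \emph{arithmetic} group we mean one that is isomorphic to a subgroup of $G(\Q)$ commensurable with $G(\Z)$, for some linear algebraic group $G$ over $\Q$.

Grunewald--Platonov \cite{GP98} treated the case where $A$ is multiplication by a unit on a ring of integers. Tshishiku extended their result to all $A$ that are semisimple and hyperbolic (meaning that no eigenvalue has absolute value $1$). His main theorem says that $\Ga_A$ is then arithmetic if and only if the integer points of the Zariski closure of $\pair A$ have rank $1$. He asks for a condition that can be read directly from the eigenvalues. Our first theorem gives such a condition and removes both hypotheses on $A$. Writing $\la_1,\dots,\la_n$ for the eigenvalues of $A$, set
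\[r(A)=\dim_\Q\big(\Q\log|\la_1|+\dots+\Q\log|\la_n|\big).\]

\begin{mainthm}[Eigenvalue criterion]\label{thm:criterion}
Let $A\in\GL_n(\Z)$ be arbitrary. Then $\Ga_A$ is arithmetic if and only if either
\begin{enumerate}[(i)]
\item $r(A)=0$, or
\item $r(A)=1$ and $A$ is semisimple.
\end{enumerate}
\end{mainthm}

For instance, the companion matrix of $x^4-x+1$ gives an arithmetic group: its eigenvalues form two complex conjugate pairs, so their absolute values are $R$ and $1/R$ for some $R$. In contrast, $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\oplus\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ gives a non-arithmetic group, although its semisimple part gives an arithmetic one.

Next we describe all the matrices that satisfy (ii). For hyperbolic $A$ with real eigenvalues, it is shown in \cite[\S6]{T} that the eigenvalues of some $A^k$ are powers of one real quadratic unit. The case of complex eigenvalues is left open there. The following units take the place of the quadratic ones. Let $U$ be the group of algebraic units in $\C$ modulo roots of unity. It is a $\Q$-vector space, and we write $[\la]\in U$ for the class of $\la$.

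\begin{defn}
A real algebraic unit $\ep>1$ is a \emph{Weyl unit of type $\Phi$} if the classes of the Galois conjugates of $\ep^{\pm1}$ form a simply laced root system $\Phi$ in their span, and complex conjugation acts on this span as minus the reflection in the root $[\ep]$.
\end{defn}

\begin{mainthm}[ADE classification]\label{thm:ADE}
Let $A\in\GL_n(\Z)$ be semisimple of infinite order.
\begin{enumerate}[(a)]
\item The group $\Ga_A$ is arithmetic if and only if there are a Weyl unit $\ep$ and $k\ge1$ such that every eigenvalue of $A^k$ is a product of integer powers of conjugates of $\ep$.
\item In this case the type $\Phi$ of $\ep$ is determined by $A$. It is a sum $\Psi^m$ of $m\ge1$ copies of one irreducible system $\Psi\in\{\sA_r,\sD_r,\sE_6,\sE_7,\sE_8\}$. The matrix $A$ is hyperbolic if and only if no $[\la_i]$ is orthogonal to a root.
\end{enumerate}
Moreover, every $\Psi^m$ arises from some hyperbolic $A$.
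\end{mainthm}

Real quadratic units have type $\sA_1$, complex cubic units have type $\sA_2$, and Salem numbers of degree $2m$ have type $\sA_1^m$.

As in \cite{T}, call $A$ \emph{irreducible} when its characteristic polynomial is irreducible over $\Q$, and \emph{fully irreducible} when all its positive powers are irreducible. Here is the second question.

\begin{qu}\label{q:dim}
In which dimensions $n\ge2$ is $\Ga_A$ arithmetic for some fully irreducible $A$?
\end{qu}

Tshishiku produced examples in arbitrarily large dimension, and he showed that there are no hyperbolic irreducible examples when $n\ge5$ is prime. We sharpen both statements.

\begin{mainthm}[Dimensions of irreducible examples]\label{thm:dim}
Let $n\ge2$.
\begin{enumerate}[(a)]
\item Some fully irreducible $A\in\GL_n(\Z)$ has $\Ga_A$ arithmetic if and only if $n$ is even or $n=3$.
\item Some hyperbolic irreducible $A\in\GL_n(\Z)$ has $\Ga_A$ arithmetic if and only if $n$ is divisible by $2$ or $3$.
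\end{enumerate}
\end{mainthm}

It is asserted in \cite[\S1]{T} that fully irreducible matrices are hyperbolic, but the companion matrix of a Salem number is a counterexample. So Question \ref{q:dim} has a second reading, which asks for the set
\[\cD=\{n:\ \Ga_A\text{ is arithmetic for some hyperbolic, fully irreducible }A\in\GL_n(\Z)\}.\]

To describe $\cD$ we need some notation. For $\Phi=\Psi^m$, let $W$ be the Weyl group, $w_0$ its longest element, and $N$ the number of positive roots. Let $\Om$ be the automorphism group of the Dynkin diagram, and let $\iota=-w_0\in\Om$. A \emph{labeling} $c$ assigns a positive integer to each node of the diagram. The group $\Om\times\{\pm1\}$ acts on \emph{signed labelings} $(c,\pm1)$, and it contains the central element
\[z=\big(\iota,(-1)^{N+1}\big).\]
We call a finite group \emph{totally real} if it is isomorphic to the Galois group of a totally real Galois extension of $\Q$.

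\begin{mainthm}[Hyperbolic, fully irreducible examples]\label{thm:hyp}
An integer $n\ge2$ lies in $\cD$ if and only if there are a root system $\Phi=\Psi^m$ as above and a totally real subgroup $H\subset\Om\times\{\pm1\}$, transitive on the components of the Dynkin diagram, such that
\[n=\tfrac12|W|\cdot d,\]
where $d$ is the size of an orbit of $H\pair z$ on signed labelings.
\end{mainthm}

Theorem \ref{thm:hyp} is not a closed formula, because it refers to the inverse Galois problem. That problem is really part of the question: in Proposition \ref{prop:IGP} we exhibit an integer that lies in $\cD$ if and only if $\GL_7(\F_2)$ is totally real. Still, we can determine the small elements of $\cD$ and its growth unconditionally.

\begin{mainthm}[Hyperbolic examples are sparse]\label{thm:sparse}\
\begin{enumerate}[(a)]
\item Every element of $\cD$ other than $2,3,6$ is divisible by $4$.
\item The elements of $\cD$ up to $200$ are
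\[2,3,4,6,8,12,16,24,32,36,48,64,72,80,96,108,120,128,144,160,192.\]
\item There are constants $c_1,c_2>0$ such that for all large $x$,
\[c_1\frac{\sqrt{\log x}}{(\log\log x)^{3/2}}\le\log\big|\cD\cap[1,x]\big|\le c_2\sqrt{\log x}\,(\log\log x)^2.\]
\end{enumerate}
\end{mainthm}

In particular, the fully irreducible example in $\GL_{10}(\Z)$ from \cite[\S7.1]{T} is not hyperbolic.

\begin{rmk}
Grunewald--Platonov \cite{GP99} give an arithmeticity criterion for general polycyclic groups in the language of algebraic groups. Detinko--Flannery--de Graaf \cite{DFG} give an algorithm that tests arithmeticity inside a given solvable algebraic group. Our proof of Theorem \ref{thm:criterion} follows the strategy of \cite{GP98,T}, which is to push an arithmetic structure forward along the action on a unipotent normal subgroup. We add the treatment of arbitrary $A$ and the computation of the rank by absolute values.
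\end{rmk}

\begin{rmk}
Apart from the real case in \cite{T}, the closest precursor of Theorem \ref{thm:ADE} that we know is due to Dubickas--Smyth \cite{DS}. They classify the algebraic numbers of norm $\pm1$ whose conjugates lie on two circles about $0$, and they find one family related to cubic numbers and one related to Salem numbers. Units of this kind have $r=1$, and Theorem \ref{thm:ADE} allows any number of circles. Galois groups of Salem numbers, which belong to type $\sA_1^m$, were studied by Christopoulos--McKee \cite{CM}.
\end{rmk}

{\bf Techniques.} The eigenvalues of $A$ span a Galois representation inside $U$, and $r(A)$ is the dimension of the subspace fixed by complex conjugation $\tau$. The key observation is that when $r(A)=1$, the map $-\tau$ is a reflection, so its Galois conjugates generate a Weyl group. To construct examples we combine Chevalley's theorem with Hilbert irreducibility. This is Noether's classical method, which was applied to conjugates of algebraic numbers in \cite{BDEPS}. We need a twisted version that also controls complex conjugation. The upper bound in Theorem \ref{thm:sparse}(c) and Proposition \ref{prop:IGP} use results on permutation groups that rest on the classification of finite simple groups.

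{\bf Section outline.} In \S\ref{sec:units} we set up a dictionary between matrices, units, and tori, and in \S\ref{sec:criterion} we prove Theorem \ref{thm:criterion}. In \S\ref{sec:roots} we classify and construct the relevant Galois representations. Theorems \ref{thm:ADE} and \ref{thm:dim} are deduced in \S\ref{sec:ADE}, and Theorems \ref{thm:hyp} and \ref{thm:sparse} in \S\ref{sec:hyp}.

\section{Units, tori, and integer matrices}\label{sec:units}

Let $\GG=\Gal(\bar\Q/\Q)$, where $\bar\Q\subset\C$, and let $\tau\in\GG$ be complex conjugation. All homomorphisms from $\GG$ are continuous with finite image, and all representations are finite-dimensional over $\Q$. The group $\GG$ acts on $U$ with finite orbits, and $\ell[\la]=\log|\la|$ defines a $\Q$-linear map $\ell:U\to\R$.

\begin{lem}\label{lem:units}
Let $V\subset U$ be a $\GG$-invariant subspace. Then
\begin{enumerate}[(i)]
\item $\ell$ maps $V^\tau$ isomorphically onto $\ell(V)$;
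\item if $V\ne0$, then $V^\tau\neq0$;
\item $V^\GG=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=[\la]\in V$. The vector $\frac12(v+\tau v)=[\,|\la|\,]$ lies in $V^\tau$ and has the same image under $\ell$ as $v$. If $v\in V^\tau$ and $\ell(v)=0$, then $v=[\,|\la|\,]=0$. This proves (i). If $V^\tau=0$, then by (i) all conjugates of $\la$ have absolute value $1$, so $v=0$ by Kronecker's theorem. This proves (ii). If $v\in V^\GG$, then $\deg(\la)\,v$ is the class of the norm $\pm1$ of $\la$, which proves (iii).
\end{proof}

For $A\in\GL_n(\Z)$, let $V_A\subset U$ be the span of the classes of the eigenvalues. It is $\GG$-invariant, and Lemma \ref{lem:units}(i) gives
\begin{equation}\label{eqn:r}r(A)=\dim V_A^\tau.\end{equation}

{\bf Tori.} Every $\GG$-invariant lattice in a representation is the character group $X(T)$ of a torus $T$ over $\Q$ \cite[Thm.\ 2.1]{PR}. With $V=X(T)\otimes\Q$, the unit theorem for tori reads
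\begin{equation}\label{eqn:rank}\rank T(\Z)=\rank_\R T-\rank_\Q T=\dim V^\tau-\dim V^\GG.\end{equation}
See \cite[\S4.5]{PR} and \cite[\S5]{T}.

\begin{lem}[Rank of the Zariski closure]\label{lem:closure}
Let $A\in\GL_n(\Z)$ be semisimple, and let $S\subset\GL_n$ be the Zariski closure of $\pair A$. Then $S(\Z)$ is a finitely generated abelian group of rank $r(A)$.
\end{lem}

\begin{proof}
The group $S$ is defined over $\Q$ and diagonalizable over $\bar\Q$, so $X(S)$ is generated by the weights of $S$ on $\bar\Q^n$. The evaluation map $\chi\mapsto\chi(A)$ is injective because $\pair A$ is dense, and it is $\GG$-equivariant because $A$ is rational. It therefore identifies $X(S)$ with the multiplicative group generated by the eigenvalues. The identity component $S^\circ$ is a torus whose character group is $X(S)$ modulo torsion, so $X(S^\circ)\otimes\Q\cong V_A$. Now apply (\ref{eqn:rank}), (\ref{eqn:r}), and Lemma \ref{lem:units}(iii).
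\end{proof}

\begin{lem}[Realization by units]\label{lem:embed}
Every nontrivial irreducible representation $V$ of $\GG$ with $V^\tau\ne0$ embeds equivariantly in $U$.
\end{lem}

\begin{proof}
Choose a torus $T$ with $X(T)\otimes\Q=V$. By (\ref{eqn:rank}) there is $t\in T(\Z)$ of infinite order. The numbers $\chi(t)$, for $\chi\in X(T)$, form the group generated by the eigenvalues of $t$. So they are units, and they are not all roots of unity. Hence $\chi\mapsto[\chi(t)]$ extends to a nonzero equivariant map $V\to U$, which is injective by irreducibility.
\end{proof}

\begin{lem}[Orbits and irreducibility]\label{lem:orbit}\
\begin{enumerate}[(i)]
\item If $A\in\GL_n(\Z)$ is irreducible, then the classes of its eigenvalues form one $\GG$-orbit. The size of this orbit divides $n$, and it equals $n$ if and only if $A$ is fully irreducible.
\item If $v\in U$ has an orbit of size $n$, then for some $k\ge1$ the orbit of $kv$ is the set of eigenvalue classes of a fully irreducible $A\in\GL_n(\Z)$.
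\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $\la_i\mapsto[\la_i]$ is equivariant and $\GG$ is transitive on the $\la_i$, so the fibers of this map have equal size. The matrix $A^k$ is irreducible exactly when the $\la_i^k$ are distinct. This holds for all $k$ exactly when the $[\la_i]$ are distinct.

(ii) Write $v=[\mu]$. Choose $k$ so that any two conjugates of $\mu$ with the same class have the same $k$-th power. Then distinct conjugates of $\mu^k$ have distinct classes, and we take $A$ to be the companion matrix of the minimal polynomial of $\mu^k$.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

Write $A=A_sA_u$ for the Jordan decomposition in $\GL_n(\Q)$.

\underline{The conditions are sufficient}. Suppose that $A$ is semisimple and $r(A)=1$. Then $\pair A$ is infinite, so it has finite index in $S(\Z)$ by Lemma \ref{lem:closure}. Thus $\Ga_A$ has finite index in the group of integer points of $G_a^n\rtimes S$.

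Suppose instead that $r(A)=0$. By Kronecker's theorem, $A_s$ has finite order. Put $A_u^x=\exp(x\log A_u)$, and let $G$ be the algebraic group over $\Q$ consisting of the matrices
\[\begin{pmatrix}aA_u^x&v\\0&1\end{pmatrix}\oplus\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a\in\pair{A_s},\quad x\in G_a,\quad v\in G_a^n.\]
On $G(\Z)$ we have $x\in\Z$, and sending a matrix to $aA_s^{-x}$ defines a homomorphism to the finite group $\pair{A_s}$. Its kernel is isomorphic to $\Ga_A$.

\underline{The conditions are necessary}. Assume that $r(A)\ge1$ and that $\Ga=\Ga_A$ is an arithmetic subgroup of $G$. After replacing $G$ by the Zariski closure of $\Ga$, we may assume that $\Ga$ is dense. Write $\Ga=M\rtimes\pair t$ with $M=\Z^n$.

The Zariski closure $C$ of $M$ is a commutative normal $\Q$-subgroup of $G$. It splits over $\Q$ as the product $C_s\times C_u$ of its semisimple and unipotent parts \cite[Thm.\ 4.7]{Bor91}, and both factors are normal in $G$. By rigidity of diagonalizable groups \cite[\S8.10]{Bor91}, $G$ acts on $C_s$ through a finite group. The group $C_u$ is a vector group, and conjugation gives a representation $\Ad:G\to\GL(C_u)$ defined over $\Q$. Set $B=\Ad(t)$.

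{\it Claim $1$.} The map $B$ preserves a lattice in $C_u(\Q)$, and $r(B)=r(A)$. If $B$ is semisimple, then so is $A$.

{\it Proof of Claim $1$.} Let $M_s$ and $M_u$ be the projections of $M$ to the two factors. The group $M_u\subset C_u(\Q)$ is finitely generated and Zariski dense, so it is a lattice, and $BM_u=M_u$. Tensoring $M\hookrightarrow M_s\times M_u$ with $\Q$ gives a $t$-equivariant embedding
\[\Q^n\hookrightarrow(M_s\otimes\Q)\oplus C_u(\Q)\]
whose second component is surjective. The element $t$ acts with finite order on the first summand. Hence the eigenvalues of $A$ are those of $B$ together with some roots of unity. If $B$ is semisimple, then $t$ is semisimple on the direct sum, and therefore on $\Q^n$. This proves Claim 1.

{\it Claim $2$.} The map $B$ is semisimple and $r(B)=1$.

{\it Proof of Claim $2$.} Since $M$ centralizes $C_u$, we have $\Ad(\Ga)=\pair B$, and $S=\Ad(G)$ is the Zariski closure of $\pair B$. A surjective $\Q$-morphism carries arithmetic subgroups to arithmetic subgroups \cite[Thm.\ 6]{Bor66}, so $\pair B$ is commensurable with $S(\Z)$. The unipotent part $B_u$ lies in $S(\Q)$, and every rational unipotent matrix has an integral positive power. Hence $B_u^k=B^j$ for some $k\ge1$ and $j\in\Z$. By Claim 1, $B$ has an eigenvalue off the unit circle. This forces $j=0$, and so $B_u=1$. Lemma \ref{lem:closure} now gives $r(B)=\rank S(\Z)=1$, which proves Claim 2.

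Together the claims show that $A$ is semisimple and $r(A)=1$.\qed

\section{Root systems and Galois representations}\label{sec:roots}

We refer to \cite{Bou} for standard facts on root systems and their Weyl groups. All root systems here are simply laced and span a $\Q$-vector space $V$. We normalize the inner product so that $(\be,\be)=2$ for each root $\be$. The reflection in $\be$ is then $s_\be(v)=v-(v,\be)\be$. A vector is \emph{regular} if it is orthogonal to no root.

\subsection{Root representations}

A \emph{root representation of type $\Phi$} is a homomorphism $\rho:\GG\to\Aut(\Phi)\subset\GL(V)$ such that, for some root $\al$,
\[\rho(\tau)=-s_\al\qquad\text{and}\qquad\Phi=\pm\rho(\GG)\al.\]
The second condition implies that $\GG$ permutes the components of $\Phi$ transitively, so $\Phi=\Psi^m$ with $\Psi$ of type ADE. Conjugating $\rho(\tau)$ shows that
\begin{equation}\label{eqn:reflections}-s_\be\in\rho(\GG)\quad\text{for every }\be\in\Phi.\end{equation}

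\begin{prop}[Recognizing root representations]\label{prop:recognize}
A representation $V$ of $\GG$ is irreducible with $\dim V^\tau=1$ if and only if it is a root representation. In that case $\al$ may be taken to be any nonzero vector of $V^\tau$.
\end{prop}

\begin{proof}
Suppose that $V$ is irreducible and $V^\tau=\Q\al\neq0$. Choose a $\GG$-invariant, positive definite, rational inner product, scaled so that $(\al,\al)=2$. Then $\tau$ is an orthogonal map with $\tau^2=1$ and fixed space $\Q\al$, so $\tau=-s_\al$. The finite set $\Phi=\pm\GG\al$ spans $V$ by irreducibility. For $\be=\pm g\al$, the reflection $s_\be=-g\tau g^{-1}$ preserves $\Phi$.

It remains to check integrality. For $\be,\gamma\in\Phi$, the map $s_\be s_\gamma$ permutes $\Phi$, so it has finite order. Its trace, which equals
\[\dim V-4+(\be,\gamma)^2,\]
is therefore an algebraic integer. Since $(\be,\gamma)$ is rational, it lies in $\Z$. Thus $\Phi$ is a root system all of whose roots have the same length.

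Conversely, a root representation has $V^\tau=\Q\al$. Suppose that an invariant subspace contains $v\ne0$, and choose a root $\be$ with $(v,\be)\ne0$. By (\ref{eqn:reflections}), the subspace contains $v-s_\be v=(v,\be)\be$. Hence it contains $\pm\GG\be=\Phi$, and it equals $V$.
\end{proof}

\subsection{Lifting through the Weyl group}

Fix $\Phi=\Psi^m$ and a set of simple roots, so that $\Aut(\Phi)=W\rtimes\Om$.

\begin{prop}[Lifting]\label{prop:lift}
Let $\phi:\GG\to\Om$ be a homomorphism with $\phi(\tau)=1$, and let $\al\in\Phi$. Then $\phi$ lifts to a homomorphism $\rho':\GG\to W\rtimes\Om$ such that $\rho'(\tau)=s_\al$ and $W\subset\rho'(\GG)$.
\end{prop}

\begin{proof}
Let $L\subset\R$ be the fixed field of $\ker\phi$, and let $r=\dim V$. We write $g(x)$ for the action of $g\in\GG$ on the coordinates of a point $x$. This action commutes with every map defined over $\Q$.

{\it Step $1$: a twisted quotient.} By Chevalley's theorem \cite{Che}, $\Q[V]^W$ is a polynomial ring on $r$ homogeneous generators. Let $I$ be its ideal of elements without constant term. Choose a graded $\Om$-invariant complement $E$ to $I^2$ in $I$. Then $\Q[V]^W$ is the symmetric algebra of $E$. So the quotient by $W$ is an $\Om$-equivariant finite map $f:V\to Y=E^*$ over $\Q$, and $\Om$ acts linearly on $Y$. Put
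\[Y'=\{y\in Y(L):\ \phi(g)\,g(y)=y\text{ for all }g\in\GG\}.\]
By Galois descent for vector spaces, a $\Q$-basis of $Y'$ is an $L$-basis of $Y(L)$. Such a basis identifies $Y'\subset Y(L)\subset Y(\R)$ with $\Q^r\subset L^r\subset\R^r$.

{\it Step $2$: specialization.} Call $y\in Y'$ \emph{good} if $f^{-1}(y)$ consists of $|W|$ points that are permuted transitively by $\Gal(\bar\Q/L)$. Over $L$, the map $f$ is a generically Galois cover of affine space, with group $W$ and irreducible total space. By Hilbert irreducibility, the points of $Y'=\Q^r$ that are not good form a thin set, and the complement of a thin set is dense in $\R^r$ \cite[\S\S3.2, 3.3, 3.5]{Ser}.

Now consider
\[V_\al=\{x\in V\otimes\C:\ \bar x=s_\al x\}=(\al^\perp\otimes\R)\oplus i\R\al.\]
Since $f$ is $W$-invariant and defined over $\Q$, it maps $V_\al$ into $Y(\R)$. The space $V_\al$ is a real form of $V\otimes\C$, so it is Zariski dense and contains a point where the Jacobian of $f$ is nonzero. By the inverse function theorem, $f(V_\al)$ contains a nonempty open subset of $Y(\R)$. We can therefore choose $x\in V_\al$ such that $y=f(x)$ is good. The coordinates of $x$ are algebraic, and $W$ acts simply transitively on $f^{-1}(y)$.

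{\it Step $3$: the lift.} For $g\in\GG$ we have $f(\phi(g)g(x))=\phi(g)g(y)=y$. So there is a unique element $\rho'(g)\in W\phi(g)$ with $\rho'(g)\,g(x)=x$. Since
\[\rho'(g)\rho'(h)\,gh(x)=\rho'(g)\,g\big(\rho'(h)h(x)\big)=x,\]
uniqueness shows that $\rho'$ is a homomorphism. It is trivial on $\Gal(\bar\Q/L(x))$, hence continuous. We have $\rho'(\tau)=s_\al$ because $x\in V_\al$, and $\rho'(\Gal(\bar\Q/L))=W$ because $y$ is good.
\end{proof}

\subsection{Orbits of regular vectors}

\begin{prop}[Regular orbits]\label{prop:regular}
Fix $\Phi=\Psi^m$. The sizes of the orbits of regular vectors, over all root representations of type $\Phi$, are exactly the numbers $\frac12|W|d$ with $H$ and $d$ as in Theorem \ref{thm:hyp}.
\end{prop}

\begin{proof}
For $w\in W$ and $\omega\in\Om$, put $\sgn(w\omega)=\det w$ and $q(w\omega)=(\omega,\det w)$. Then
\[q:\Aut(\Phi)\to\Om\times\{\pm1\}\]
is a surjective homomorphism. Its kernel is the index-two subgroup $W^+\subset W$ generated by products of two reflections. Since $-1=w_0\iota$ and $\det w_0=(-1)^N$, we have $q(-1)=(\iota,(-1)^N)$ and $q(-s_\be)=z$ for every root $\be$.

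A regular vector can be written uniquely as $wc$, with $w\in W$ and $c$ in the open fundamental chamber. We identify $c$ with its inner products against the simple roots. Rescaling does not change orbit sizes, so we may assume that $c$ is a labeling. The map $wc\mapsto(c,\det w)$ is equivariant with respect to $q$. Its fibers are $W^+$-orbits, each of size $\frac12|W|$.

By (\ref{eqn:reflections}), the image of a root representation $\rho$ contains $W^+$. Hence the orbit of $wc$ has size $\frac12|W|d$, where $d$ is the size of the $q\rho(\GG)$-orbit of $(c,\det w)$. It remains to prove the following.

{\it Claim.} The groups $q\rho(\GG)$ are exactly the groups $H\pair z$ with $H$ totally real and transitive on components.

Given $\rho$, let $e:\GG\to\Z/2\Z$ be the character of $\Q(i)$, and set $\psi(g)=q\rho(g)\,z^{e(g)}$. Since $z$ is central and $z^2=1$, this is a homomorphism, and $\psi(\tau)=1$. So $H=\psi(\GG)$ is totally real. It is transitive on components because $\iota$ preserves each component. Since $z=q\rho(\tau)$, we have $q\rho(\GG)=H\pair z$.

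Conversely, given $H$, choose a surjection $\psi=(\phi,\theta):\GG\to H$ with $\psi(\tau)=1$. Let $\rho'$ be the lift of $\phi$ from Proposition \ref{prop:lift}. Define $e:\GG\to\Z/2\Z$ and $\rho$ by
\[(-1)^{e(g)}=\theta(g)\sgn\rho'(g),\qquad\rho(g)=(-1)^{e(g)}\rho'(g).\]
Then $e(\tau)=1$, so $\rho(\tau)=-s_\al$. The group $\rho'(\GG)$ is transitive on components and contains $W$, which is transitive on the roots in each component. Hence $\pm\rho(\GG)\al=\Phi$, and $\rho$ is a root representation. Finally,
\[q\rho(g)=\big(\iota,(-1)^N\big)^{e(g)}\cdot\big(\phi(g),(-1)^{e(g)}\theta(g)\big)=z^{e(g)}\psi(g).\]
Since $q\rho(\tau)=z$, this gives $q\rho(\GG)=H\pair z$.
\end{proof}

\begin{rmk}\label{rmk:supply}
Let $H_0\subset\Om$ be totally real and transitive on components, and let $k$ be the size of an $H_0\pair\iota$-orbit of labelings. The group $H_0\times\{\pm1\}$ is also totally real, as one sees by adjoining a suitable real quadratic field. Taking $H=H_0\times\{\pm1\}$ gives a regular orbit of size $|W|k$. If $N$ is odd, then $H=H_0\times\{1\}$ gives one of size $\frac12|W|k$.

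Finite abelian groups are totally real, by cyclotomy, and so are symmetric groups \cite[Prop.\ 2]{KM}. For any $\Phi=\Psi^m$, we may take $H_0$ to be cyclic of order $m$ and the labeling to be constant, so that $k=1$. Thus there is a root representation of type $\Phi$ with a regular orbit of size $|W|$. In particular, nontrivial root representations of every type $\Psi^m$ exist.
\end{rmk}

\section{Proofs of Theorems \ref{thm:ADE} and \ref{thm:dim}}\label{sec:ADE}

\subsection{Proof of Theorem \ref{thm:ADE}}

Since $A$ is semisimple of infinite order, $V_A\ne0$. By Lemma \ref{lem:units}(ii), each irreducible summand of $V_A$ contributes at least $1$ to $\dim V_A^\tau$. So Theorem \ref{thm:criterion}, equation (\ref{eqn:r}), and Proposition \ref{prop:recognize} give
\begin{equation}\label{eqn:key}
\Ga_A\text{ is arithmetic}\iff\dim V_A^\tau=1\iff V_A\text{ is a root representation}.
\end{equation}

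(a) Suppose that $\Ga_A$ is arithmetic. Since $r(A)=1$ and $|\det A|=1$, some eigenvalue $\la$ has $|\la|>1$. The class of the unit $\ep=\la\bar\la$ is a nonzero vector in $V_A^\tau$. By Proposition \ref{prop:recognize}, $\ep$ is a Weyl unit and the classes of its conjugates span $V_A$. So each $[\la_i]$ is a rational combination of these classes. Clearing denominators, and then raising to a further power to remove roots of unity, gives the required $k$.

Conversely, suppose that $\ep$ and $k$ exist. The classes of the conjugates of $\ep$ span a root representation that contains $V_A$. It is irreducible, so it equals $V_A$, and $\Ga_A$ is arithmetic by (\ref{eqn:key}).

(b) The previous paragraph shows that $\al=[\ep]$ spans $V_A^\tau$. Hence $\Phi=\pm\GG\al$ is determined by $A$ up to scaling, and we saw in \S\ref{sec:roots} that it has the form $\Psi^m$. For $v\in V_A$ we have $v+\tau v=(v,\al)\al$. Applying $\ell$ gives
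\begin{equation}\label{eqn:modulus}|\la|=\ep^{([\la],\al)/2}\qquad\text{whenever }[\la]\in V_A.\end{equation}
So $A$ is hyperbolic if and only if no $[\la_i]$ is orthogonal to $\al$. The set of the $[\la_i]$ is $\GG$-invariant and $\Phi=\pm\GG\al$, so this holds if and only if every $[\la_i]$ is regular.

For the last assertion, take a nontrivial root representation of type $\Psi^m$ from Remark \ref{rmk:supply}. Embed it in $U$ by Lemma \ref{lem:embed}, and apply Lemma \ref{lem:orbit}(ii) to a regular vector. By irreducibility, the resulting matrix $A$ has $V_A$ equal to the given representation. Then $\Ga_A$ is arithmetic by (\ref{eqn:key}), and $A$ is hyperbolic by (b).\qed

\begin{example}
Suppose that $\Ga_A$ is arithmetic and all eigenvalues are real. Then $V_A=V_A^\tau$ is a line, so $\Phi=\sA_1$ and a power of $\ep$ is a real quadratic unit. This recovers the result of \cite[\S6]{T}.

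Next let $\ep$ be a Salem number with conjugates $\ep_1^{\pm1},\dots,\ep_m^{\pm1}$. Its companion matrix has $r=1$ and $[\ep]$ is fixed by $\tau$, so $\ep$ is a Weyl unit. By (\ref{eqn:modulus}), every root other than $\pm[\ep]$ is orthogonal to $[\ep]$, so the type is $\sA_1^m$. The companion matrix of any monomial $\ep_1^{a_1}\cdots\ep_m^{a_m}$ gives an arithmetic group, and it is hyperbolic exactly when all the $a_i$ are nonzero.
\end{example}

\subsection{Proof of Theorem \ref{thm:dim}}

\begin{lem}[Odd orbits]\label{lem:odd}
In a root representation $V\subset U$, the orbit of a nonzero vector has even size or size $3$.
\end{lem}

\begin{proof}
An orbit of odd size contains a vector fixed by $\tau$. After rescaling, we may therefore assume that the orbit is $\GG\al$. It does not contain $-\al$, since otherwise $-1$ would act freely on it and its size would be even. If a root $\be$ were orthogonal to $\al$, then $-s_\be$ would send $\al$ to $-\al$, which is impossible by (\ref{eqn:reflections}). Since $\Phi=\pm\GG\al$, no two roots are orthogonal. So any two nodes of the Dynkin diagram are adjacent, and $\Phi$ is $\sA_1$ or $\sA_2$. The orbit has $|\Phi|/2\in\{1,3\}$ elements, and size $1$ is excluded by Lemma \ref{lem:units}(iii).
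\end{proof}

\underline{Necessity}. In both (a) and (b), the matrix $A$ is semisimple and its eigenvalue classes are nonzero. If $\Ga_A$ is arithmetic, then by (\ref{eqn:key}) and Lemma \ref{lem:odd} these classes form an orbit whose size is even or $3$. By Lemma \ref{lem:orbit}(i), this size equals $n$ in case (a) and divides $n$ in case (b).

\underline{Sufficiency in (b)}. Let $K\subset\R$ be $\Q(\sqrt2)$ or $\Q(\sqrt[3]2)$, and let $\ep>1$ be its fundamental unit. Then $\ep$ is not a $p$-th power in $K$ for any prime $p$, and $\ep\notin-4K^4$. By Capelli's theorem \cite[Ch.\ VI, Thm.\ 9.1]{Lang}, these two facts imply that $x^k-\ep$ is irreducible over $K$ for all $k\ge1$. So the unit $\ep^{1/k}$ has degree $2k$ or $3k$, respectively. Its conjugates have absolute values $\ep^{\pm1/k}$ in the first case, and $\ep^{1/k}$ and $\ep^{-1/(2k)}$ in the second. Its companion matrix is thus irreducible and hyperbolic with $r=1$, and Theorem \ref{thm:criterion} applies.

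\underline{Sufficiency in (a)}. For $n=2,3$, the matrices just constructed with $k=1$ are fully irreducible by Lemma \ref{lem:orbit}(i). For $n=2m\ge4$, embed a root representation of type $\sA_1^m$ in $U$. There is a root orthogonal to $\al$, so $-\al\in\GG\al$ by (\ref{eqn:reflections}). Hence $\GG\al=\Phi$ has $2m$ elements. Now apply Lemma \ref{lem:orbit}(ii) and (\ref{eqn:key}).\qed

\section{Hyperbolic, fully irreducible monodromies}\label{sec:hyp}

\subsection{Proof of Theorem \ref{thm:hyp}}

Let $A\in\GL_n(\Z)$ be hyperbolic and fully irreducible, with $\Ga_A$ arithmetic. By (\ref{eqn:key}), Theorem \ref{thm:ADE}(b), and Lemma \ref{lem:orbit}(i), the eigenvalue classes form an orbit of $n$ regular vectors in the root representation $V_A$.

Conversely, suppose that a root representation has a regular orbit of size $n\ge2$. Then it is nontrivial, so it embeds in $U$ by Lemma \ref{lem:embed}. Lemma \ref{lem:orbit}(ii) gives a fully irreducible $A\in\GL_n(\Z)$ whose eigenvalue classes form a multiple of this orbit. By (\ref{eqn:key}) and Theorem \ref{thm:ADE}(b), $\Ga_A$ is arithmetic and $A$ is hyperbolic.

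Thus $\cD$ is the set of sizes $n\ge2$ of regular orbits in root representations, and Proposition \ref{prop:regular} finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:sparse}}

If $N$ is even, then $z=(\iota,-1)$ is an involution that fixes no signed labeling, so $d$ is even. Put $a(\Phi)=|W|$ if $N$ is even, and $a(\Phi)=\frac12|W|$ if $N$ is odd. Every $n\in\cD$ that arises from $\Phi$ then satisfies
\begin{equation}\label{eqn:divide}a(\Phi)\mid n\qquad\text{and}\qquad n\mid|\Aut(\Phi)|=|\Aut(\Psi)|^m\,m!.\end{equation}

{\bf Part (a).} If $4\nmid n$, then $8\nmid|W|$. Every $\Psi$ of rank at least $3$ contains $\sA_3$, whose Weyl group has order $24$. So $\Phi$ is one of $\sA_1,\sA_2,\sA_1^2,\sA_2^2$. The last two have $4\mid a(\Phi)$. For the first two, (\ref{eqn:divide}) leaves only $n=2,3,6$.

{\bf Part (b).} The systems with $a(\Phi)\le200$ are the following.
\[\begin{array}{c|ccccccc}
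\Phi&\sA_1&\sA_1^2&\sA_1^3&\sA_1^4&\sA_1^5&\sA_1^6&\sA_1^7\\\hline
a(\Phi)&1&4&4&16&16&64&64\\
|\Aut(\Phi)|&2&8&48&384&3840&46080&645120
\end{array}\]
\[\begin{array}{c|cccccc}
\Phi&\sA_2&\sA_2^2&\sA_2^3&\sA_3&\sA_4&\sD_4\\\hline
a(\Phi)&3&36&108&24&120&192\\
|\Aut(\Phi)|&12&288&10368&48&240&1152
\end{array}\]
The integers $2\le n\le200$ allowed by (\ref{eqn:divide}) are exactly those listed in the theorem. We realize each of them using Remark \ref{rmk:supply}.
\begin{itemize}
\item Constant labelings give the powers of $2$ and the numbers $3,6,24,36,108,120,192$.
\item For $\Phi=\sA_1^m$ and $H_0=\Sym_m$, the number $k$ can be any multinomial coefficient of $m$. This gives $12=4\cdot3$ and $48=8\cdot6$ for $m=3$, then $96=16\cdot6$ for $m=4$, and $80=16\cdot5$ and $160=32\cdot5$ for $m=5$.
\item For $\Phi=\sA_2^2$, let $H_0$ be the Klein four-group acting simply transitively on the nodes. It contains $\iota$, and it has orbits of labelings of sizes $2$ and $4$. This gives $72$ and $144$.
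\end{itemize}

{\bf Part (c), lower bound.} Let $m=\lfloor\log x/\log\log x\rfloor$. For large $x$ we have $2^mm!\le(2m)^m\le x$. Let $P$ be any set of primes $p\le\sqrt m$, and note that their sum is at most $m$. Take a labeling of $\sA_1^m$ that has one level set of size $p$ for each $p\in P$, and whose other level sets are singletons. Remark \ref{rmk:supply} with $H_0=\Sym_m$ shows that
\[2^mm!\Big/\prod_{p\in P}p!\ \in\ \cD\cap[1,x].\]
Different sets $P$ give different numbers, as one sees from the largest prime in their symmetric difference. So $|\cD\cap[1,x]|\ge2^{\pi(\sqrt m)}$, and Chebyshev's estimate $\pi(y)\gg y/\log y$ gives the lower bound.

{\bf Part (c), upper bound.} We first count the possible orders of permutation groups.

\begin{lem}\label{lem:orders}
The subgroups of $\Sym_M$ have at most $\exp\big(O(\sqrt M\log^2M)\big)$ distinct orders.
\end{lem}

\begin{proof}
{\it Claim.} If $Q\subset\Sym_M$ has $t$ orbits, then $|Q|=\prod|P_i|$ for some primitive groups $P_i$ whose degrees $d_i\ge2$ satisfy $\sum(d_i-1)\le M-t$.

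We induct on $M$. The claim is clear if $M=1$ or if $Q$ is primitive. If $Q$ is intransitive, apply induction to the group induced on one orbit and to the kernel of that action. This kernel acts faithfully on the remaining points, with at least $t-1$ orbits. If $Q$ is transitive with a system of $b$ blocks, where $1<b<M$, apply induction to the action on the blocks and apply the intransitive case to its kernel. This kernel has at least $b$ orbits, so the total is at most $(b-1)+(M-b)=M-1$. The claim follows.

By a theorem of Mar\'oti \cite[Thm.\ 1.1]{Mar}, a primitive group of degree $d$ satisfies one of the following: it has order less than $d^{1+\log_2d}$; it is one of four Mathieu groups; or it lies between $\Alt_a^b$ and $\Sym_a\wr\Sym_b$, where $d=\binom aj^b$ for some $j$. In the last case $a\le d$ and $b\le\log_2d$, and the order is $|\Alt_a|^b$ times an integer that is at most $2^bb!$. So the primitive groups of degree at most $M$ have at most $\exp(O(\log^2M))$ distinct orders.

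In the claim, at most $\sqrt M$ factors have $d_i>\sqrt M+1$, so their product takes at most $\exp(O(\sqrt M\log^2M))$ values. The product of the other factors divides $M!$ and has no prime factor greater than $\sqrt M+1$. Every prime has exponent less than $M$ in $M!$, so this product takes at most $M^{\sqrt M+1}$ values.
\end{proof}

Now let $n=\frac12|W|d\le x$. The order of $W$ is the product of the degrees of its basic invariants, each of which is at least $2$. So $\Phi$ has rank at most $R=\lfloor\log_2(2x)\rfloor$, which leaves at most $3R^2$ choices of $\Phi=\Psi^m$. The orbit size $d$ is a quotient of the orders of two subgroups of $\Om\times\{\pm1\}$, and this group embeds in $\Sym_{R+2}$. By Lemma \ref{lem:orders}, there are at most $\exp(O(\sqrt R\log^2R))$ possible values of $n$. This completes the proof of Theorem \ref{thm:sparse}.\qed

\subsection{The role of the inverse Galois problem}

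We close by showing that membership in $\cD$ can be equivalent to an instance of the inverse Galois problem for a single simple group. Let
\[k_0=\prod_{i=1}^7(2^i-1)=3^4\cdot5\cdot7^2\cdot31\cdot127=78129765\]
be the number of complete flags in $\F_2^7$.

\begin{prop}\label{prop:IGP}
The integer $2^{126}k_0$ lies in $\cD$ if and only if $\GL_7(\F_2)$ is totally real.
\end{prop}

\begin{proof}
Suppose that $H_0=\GL_7(\F_2)$ is totally real. Identify the nodes of $\sA_1^{127}$ with the nonzero vectors of $\F_2^7$. Fix a complete flag, and label each vector by the dimension of the first subspace of the flag that contains it. The $H_0$-orbit of this labeling has size $k_0$, and $N=127$ is odd. By Remark \ref{rmk:supply}, $2^{126}k_0\in\cD$.

Conversely, suppose that $n=2^{126}k_0$ arises from $\Phi=\Psi^m$, a group $H$, and a signed labeling $(c,\pm1)$. We use (\ref{eqn:divide}). If $127$ divided $|\Aut(\Psi)|$, then $\Psi$ would have rank at least $126$, and $11$ would divide $n$. So $127\mid m!$, that is, $m\ge127$. Since $3^{127}\nmid n$ we get $\Psi=\sA_1$, and since $2^{127}\nmid n$ we get $m=127$. Thus $z=1$ and $d=k_0$.

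Let $H_0\subset\Sym_{127}$ be the projection of $H$. It is transitive and totally real. The map from the orbit of $(c,\pm1)$ to $H_0c$ has fibers of constant size $1$ or $2$. Since $k_0$ is odd, $|H_0c|=k_0$.

A transitive group of prime degree $p\ne11,23$ lies in the affine group of $\F_p$, or contains $\Alt_p$, or lies between $\mathrm{PSL}_e(\F_u)$ and $\mathrm{P\Gamma L}_e(\F_u)$ for some $e\geq2$ and prime power $u$ with $p=(u^e-1)/(u-1)$; see \cite{Jon}. For $H_0$, the first case is impossible because $k_0>127\cdot126$.

Suppose that $H_0\supset\Alt_{127}$. Since $k_0$ is odd, $c$ is not injective, so $k_0$ is the multinomial coefficient given by the level sets of $c$. Since $k_0>127\cdot126$, no level set has more than $124$ elements. Hence some union of level sets has size $j$ with $3\le j\le124$, and $\binom{127}j$ divides $k_0$. This is impossible, because $\binom{127}3$ and $\binom{127}4$ are divisible by $25$, while $\binom{127}5=254231775>k_0$.

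In the remaining case $u$ divides $126$, so $u\in\{2,3,7,9\}$. Among these, only $u=2$ with $e=7$ gives $p=127$. Therefore $H_0\cong\GL_7(\F_2)$.
\end{proof}

\end{document}
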